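\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\mn}{\medskip\noindent}
\newcommand{\bn}{\bigskip\noindent}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ang}{\triangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Uq}{U_q(\mathfrak{g})}

\begin{document}

\begin{center}
{\Large\bf Faithful Commutator Representations of Covariant
Differential Calculi via Quantum Traces}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\mn
{\bf Abstract:} Let $q$ be transcendental. Schm\"udgen proved that the
standard bicovariant differential calculi on $SL_q(N)$, $O_q(N)$ and
$Sp_q(N)$, and all finite dimensional bicovariant calculi on $SL_q(N)$ and
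$Sp_q(N)$, are faithfully represented by commutators with a central element of
the dual Hopf algebra. His proof depends on the classification of bicovariant
calculi, and through it on theorems of Joseph and Letzter. We give a short
direct proof based on the positivity of quantum traces. It also covers all
positive $q\neq1$ and all finite dimensional bicovariant calculi on $O_q(N)$,
$N\geq3$.

\bn
{\bf 0. Introduction}\\
Woronowicz's differential calculi on quantum groups [W] are defined
algebraically, while the differentials of noncommutative geometry are
commutators with an operator. Schm\"udgen [S] connected the two by the
following notion. Let $(\Gamma,d)$ be a first order differential calculus
(FODC) over an algebra $\A$, let $\rho:\A\to\B$ be an algebra homomorphism and
let $C\in\B$. The pair $(\rho,C)$ is an {\it algebraic commutator
representation} of $\Gamma$ if
\[
\tau(a\,db)=i\rho(a)[C,\rho(b)],\qquad a,b\in\A,
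\]
defines a linear map $\tau:\Gamma\to\B$. It is {\it faithful} if $\tau$ is
injective. For a $\ast$-calculus, the word ``algebraic'' is dropped when
$\rho$ is a $\ast$-representation on a pre-Hilbert space and $C$ is a
symmetric operator on that space.

The main theorem of [S] (Theorem 5 there, with Corollary 8 as its Hilbert
space form) concerns the Hopf algebras $\A=\cO(G_q)$ for transcendental $q$.
Its first part says that each calculus $\Gamma_{v,\zeta}$ of the standard
family is faithfully represented by an explicit central functional
$C_{v,\zeta}$. Its second part says that, for $SL_q(N)$ and $Sp_q(N)$, every
finite dimensional bicovariant FODC is faithfully represented by some central
functional. Both parts are deduced in [S] from the classification in [HS].
That classification rests on the Joseph--Letzter description of the locally
finite part of $\Uq$ [JL] and on Joseph's determination of the Hopf dual of the
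quantized function algebra [J]. Other classification results are in [M1] and
[BS]. The recent work [L], where $\ast$-calculi are obtained from central
functionals, builds on [BS].

We prove both parts (Theorem 5) and the Hilbert space form (Corollary 6)
without any of these results. The only inputs are the textbook facts listed in
Section 1. A field automorphism of $\C$ makes $q$ positive. The first part
then comes down to the fact that $\Tr(Dxx^\ast)=0$ implies $x=0$ when $D$ is
positive definite. The second part follows by linear algebra from the complete
reducibility of finite dimensional Yetter--Drinfeld modules (Proposition 3).
We prove this by computing the quantum trace of a double braiding in two ways.
Since no list of simple modules is needed, the spinor representations, which
cause the exclusion of $O_q(N)$ in [HS], are no obstacle.

Several ideas are borrowed. Calculi generated by central elements go back to
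[BM] and [M1], and the calculi $\Gamma_{v,\zeta}$ to [Ju] and [KS]. The right
side of (\ref{key}) is Majid's transmutation formula [M2]. For $SL_q(2)$,
complete reducibility is due to Takeuchi [T]. It was applied to calculi in
[TC] and has recently been proved by ultraproducts in [A]. For quantum doubles
in higher rank see [F] and [VY]. Our proof of Proposition 3 has the outline of
the Casimir proof of Weyl's theorem ([H], 6.3), and it uses the familiar
evaluation of the Hopf link on a highest weight vector (see e.g.\ [TW]). What
we add is the positivity argument that makes these tools sufficient.

Section 2 contains a criterion for faithfulness and, for completeness, the
result of [S] on left-covariant calculi. Section 3 treats Yetter--Drinfeld
modules and Section 4 proves the main theorem. Section 5 comments on two
conventions.

\bn
{\bf 1. Preliminaries}\\
The material of this section can be found in [KS], Chapters 7--11, 13 and 14.
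Hopf algebras are complex and have bijective antipodes. Comodules are right
comodules, with coaction $m\mapsto m_{(0)}\otimes m_{(1)}$. A basis $(e_j)$ of
a comodule gives a matrix corepresentation $v$ by
$e_j\mapsto\sum_ke_k\otimes v^k_j$. A linear functional $f\in\A'$ acts on each
comodule by $f\ang m=f(m_{(1)})m_{(0)}$, and we use the letter $f$ for this
operator too. In particular $\A'$, and with it the Hopf dual $\A^\circ$, lies
in the algebra $L(\A)$ of linear maps of $\A$. From now on $\B=L(\A)$ and
$\rho(a)$ is left multiplication by $a$.

\mn
{\it Calculi.} For a left-covariant FODC $\Gamma$ put
$\omega(a)=S(a_{(1)})da_{(2)}$. Multiplication
$\A\otimes\omega(\A)\to\Gamma$ is bijective, and
$db=b_{(1)}\omega(b_{(2)})$. We have $\ker\omega=\C1\oplus\cR$, where
$\cR\subseteq\ker\eps$ is a right ideal of $\A$ which determines $\Gamma$. The
quantum tangent space $\T$ consists of the functionals vanishing on
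$\ker\omega$. We call $\Gamma$ finite dimensional if $\omega(\A)$ is, and then
$\T\subseteq\A^\circ$. The calculus is bicovariant if and only if $\cR$ is a
subcomodule for the adjoint coaction
$a\mapsto a_{(2)}\otimes S(a_{(1)})a_{(3)}$.

If $\A$ is a Hopf $\ast$-algebra, put $a^\dagger=S(a)^\ast$. This antilinear
involution reverses the coproduct. The involution of $\A'$ is
$f^\ast(a)=\overline{f(a^\dagger)}$, and $\T^\ast=\T$ for a $\ast$-calculus.
If $\A$ is a CQG algebra with Haar state $h$, we give $\A$ the scalar product
$h(b^\ast a)$. Then $\rho$ is a $\ast$-representation and the operator $f$ has
adjoint $f^\ast$. This is the Heisenberg representation used in [S].

\mn
{\it Yetter--Drinfeld modules.} A YD module is a right $\A$-module and
comodule $M$ such that
\begin{equation}\label{yd}
(m\cdot a)_{(0)}\otimes(m\cdot a)_{(1)}
=m_{(0)}\cdot a_{(2)}\otimes S(a_{(1)})m_{(1)}a_{(3)}.
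\end{equation}
The finite dimensional YD modules form a tensor category with duals and with
braiding $c(x\otimes y)=y_{(0)}\otimes x\cdot y_{(1)}$. A central character
$\zeta$ of $\A$ defines a one-dimensional YD module $\C_\zeta$ with trivial
coaction, and $\C=\C_\eps$ is the unit object.

Suppose that $\A$ has a universal $r$-form $\br$. Thus
$\br(ab\otimes c)=\br(a\otimes c_{(1)})\br(b\otimes c_{(2)})$,
$\br(a\otimes bc)=\br(a_{(1)}\otimes c)\br(a_{(2)}\otimes b)$ and
$\br\circ(S\otimes S)=\br$. Each comodule $V$ carries two YD structures, $V^+$
and $V^-$, with actions
\[
x\cdot a=\br(x_{(1)}\otimes a)x_{(0)}
\quad\text{and}\quad
x\cdot a=\br(S(a)\otimes x_{(1)})x_{(0)}
\]
respectively. Both $V\mapsto V^\pm$ are tensor functors. For a matrix
corepresentation $v$, the matrix $D$ with entries
$D_{jk}=\sum_s\br(S^2(v^j_s)\otimes v^s_k)$ is invertible and satisfies
\begin{equation}\label{D}
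S^2(v)=DvD^{-1}.
\end{equation}

\mn
{\it The quantum groups.} Let $\A=\cO(G_q)$, where $G_q$ is $SL_q(N)$,
$O_q(N)$ or $Sp_q(N)$. Let $U=\C^N$ be the fundamental comodule, with matrix
$u$. The $r$-form is given by $\br(u^i_j\otimes u^k_l)=zR^{ik}_{jl}$, where
$R$ is the usual $R$-matrix. Here $z^N=q^{-1}$ for $SL_q(N)$, and $z=1$
otherwise (see Section 5 for $z=-1$). We speak of the {\it positive case} if
$q>0$, $q\neq1$, and the roots of $q$ which occur are chosen positive. The
following facts hold in the positive case.

\smallskip\noindent
(a) $\A$ is a CQG algebra. So comodules are completely reducible, and matrix
corepresentations are equivalent to unitary ones. The $r$-form is real:
$\overline{\br(a\otimes b)}=\br(b^\ast\otimes a^\ast)$.

\smallskip\noindent
(b) Finite dimensional comodules are type 1 modules over $\Uq$, where
$\mathfrak g=\mathfrak{sl}_N,\mathfrak{so}_N,\mathfrak{sp}_N$ (only the Cartan
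part is present for $\mathfrak{so}_2$). The comodule $U$ is the vector
representation, and its first basis vector has the highest weight $\eps_1$.
Let $\kappa_\lambda$ be the character of $\A$ which acts on vectors of weight
$\nu$ by $q^{(\lambda,\nu)}$. The $R$-matrix is triangular: if $v$ is written
in a basis of weight vectors and $e_1$ has a maximal weight $\lambda$, then
\begin{equation}\label{tri}
\br(\,\cdot\otimes v^k_1)=\br(v^1_k\otimes\cdot\,)=\delta_{k1}\kappa_\lambda .
\end{equation}

\noindent
(c) There is a character $K$ of $\A$, acting on each weight space by a
positive scalar, such that $S^2(v)=K(v)vK(v)^{-1}$ for all $v$. If $v$ is
unitary, then $K(v)$ is positive definite.

\bn
{\bf 2. Left-covariant FODC and a criterion for faithfulness}\\
Let $\Gamma$ be a left-covariant FODC over a Hopf algebra $\A$.

\mn
{\bf Lemma 1.} {\it For each $C\in\T$, the pair $(\rho,C)$ is an algebraic
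commutator representation of $\Gamma$. It is faithful if}
\begin{equation}\label{crit}
a\in\ker\eps,\quad C(a\A)=0\quad\Longrightarrow\quad a\in\cR .
\end{equation}
{\bf Proof.} Put $C_b(x)=C(bx)-\eps(b)C(x)$. Then
$[C,\rho(b)]=\rho(b_{(1)})C_{b_{(2)}}$. Since $\cR$ is a right ideal
annihilated by $C$, the map $\omega(b)\mapsto C_b$ is well defined. It is
injective if (\ref{crit}) holds. The required map $\tau$ is $i$ times the
composite
\[
\Gamma\cong\A\otimes\omega(\A)\longrightarrow\A\otimes\A'
\longrightarrow L(\A),
\]
where the last arrow is $a\otimes f\mapsto\rho(a)f$. This arrow is injective,
because $T=\sum_j\rho(a_j)f_j$ satisfies
$T(x_{(2)})S^{-1}(x_{(1)})=\sum_jf_j(x)a_j$. \hfill$\Box$

\medskip
The lemma gives Corollary 3 of [S] at once, with the operator used there.

\mn
{\bf Corollary 2.} {\it If $\A$ is a CQG algebra and $\Gamma$ is a finite
dimensional left-covariant $\ast$-calculus, then $\Gamma$ admits a faithful
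commutator representation.}

\mn
{\bf Proof.} Choose a basis $X_1,\dots,X_n$ of $\T$ with $X_k^\ast=X_k$, and
let $(\omega_k)$ be the dual basis of $\omega(\A)$. Let $\A$ act diagonally on
$\A^{n+1}$, and define the symmetric operator
\[
F(b_0,\dots,b_n)=\Big(\sum_kX_k\ang b_k,\ X_1\ang b_0,\dots,X_n\ang b_0\Big).
\]
Lemma 1, applied to each $X_k$, shows that $\tau$ is well defined. The $k$-th
component of $\tau(a\,db)(1,0,\dots,0)$ is $ia(X_k\ang b)$, which is $i$ times
the coefficient of $\omega_k$ in $a\,db$. So $\tau$ is injective.
\hfill$\Box$

\bn
{\bf 3. Yetter--Drinfeld modules over $\cO(G_q)$}\\
In this section we are in the positive case, and $N\geq3$ if $G_q=O_q(N)$.
The section is needed only for part (ii) of Theorem 5.

Let $X,Y$ be finite dimensional comodules and let $f$ be a colinear
endomorphism of $X\otimes Y$. Its partial quantum traces are
\[
\tr_rf=(\id\otimes\Tr)\big((1\otimes K)f\big),\qquad
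\tr_lf=(\Tr\otimes\id)\big((K^{-1}\otimes1)f\big).
\]
The first is a composite
$X\to X\otimes Y\otimes Y^\ast\to X\otimes Y\otimes Y^\ast\to X$ of a
coevaluation, of $f\otimes\id$, and of the evaluation twisted by $K$. These
maps are colinear by (c). The second is built in the same way from
$X^\ast\otimes X$. So both partial traces are colinear. They are YD morphisms
if $f$ is one and the factor traced out has the form $V^\pm$, because
$V\mapsto V^\pm$ is a tensor functor. Clearly
\begin{equation}\label{two}
\Tr(K^{-1}\tr_rf)=\Tr\big((K^{-1}\otimes K)f\big)=\Tr(K\tr_lf).
\end{equation}

\mn
{\bf Proposition 3.} {\it Every finite dimensional YD module over $\cO(G_q)$
is a direct sum of simple ones.}

\mn
{\bf Proof.} {\it Step 1: reduction.} It suffices to split every epimorphism
$p:M\to\C$ with $M$ finite dimensional. Indeed, given an epimorphism $Y\to X$,
take for $M$ the inverse image of $\C\,\id_X$ under
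$Y\otimes X^\ast\to X\otimes X^\ast$. A section $\C\to M$ is then a section
$X\to Y$. Passing to a direct summand on which $p\neq0$, we may assume that
$M$ is indecomposable. We shall show that $\A$ acts on $M$ by $\eps$. Then any
colinear section of $p$ is a YD morphism, and such a section exists by (a).

Consider on $M$ the operators $K$, $\kappa=\kappa_{\eps_1}$ and
$t:m\mapsto m\cdot u^1_1$. Since the matrices $K(u)$ and $\kappa(u)$ are
diagonal, (\ref{yd}) shows that $t$ commutes with $K$ and $\kappa$. These two
also commute with each other.

\smallskip
{\it Step 2: two trace identities.} Fix $\ell\geq0$. The highest weight
$\ell\eps_1$ of $U^{\otimes\ell}$ has multiplicity one, so
$e_1^{\otimes\ell}$ lies in an irreducible subcomodule $V$. Choose a weight
basis of $V$ which begins with this vector. The corresponding matrix $v$ has
$v^1_1=(u^1_1)^\ell$. Let $f$ be the double braiding $c\circ c$ of
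$M\otimes V^+$, and let $f'$ be that of $V^-\otimes M$. As matrices with
entries in $L(M)$, they are given by
\[
f^i_j(m)=\sum_k\br(v^i_k\otimes\cdot\,)\ang(m\cdot v^k_j),\qquad
f'^{\,i}_j(m)=\sum_k\big(\br(S(\cdot)\otimes v^k_j)\ang m\big)\cdot v^i_k .
\]
By (\ref{tri}), $f^1_1=(\kappa t)^\ell$ and
$f'^{\,1}_1=(\kappa^{-1}t)^\ell$.

The operator $\tr_rf$ is a YD endomorphism of the indecomposable module $M$,
so it has a single eigenvalue. Naturality of the braiding gives
$(p\otimes\id)f=p\otimes\id$, so this eigenvalue is $\Tr_V(K)$. As $\tr_rf$
commutes with $K$, the left side of (\ref{two}) equals
$\Tr_V(K)\Tr_M(K^{-1})$.

The operator $\tr_lf$ is a scalar, since $V$ is irreducible. This scalar is
its $(1,1)$ entry $\Tr_M(K^{-1}f^1_1)$. So the right side of (\ref{two})
equals $\Tr_V(K)\Tr_M(K^{-1}(\kappa t)^\ell)$. Cancelling $\Tr_V(K)>0$ gives
the first of the identities
\begin{equation}\label{pow}
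\Tr_M\big(K^{-1}(\kappa t)^\ell\big)=\Tr_M(K^{-1}),\qquad
\Tr_M\big(K(\kappa^{-1}t)^\ell\big)=\Tr_M(K).
\end{equation}
The second comes from (\ref{two}) for $f'$. Here $\tr_lf'$ has the single
eigenvalue $\Tr_V(K^{-1})$, and $\tr_rf'$ is the scalar $\Tr_M(Kf'^{\,1}_1)$.

\smallskip
{\it Step 3: positivity.} For each eigenvalue $\alpha$ of $\kappa t$, let
$w_\alpha>0$ be the trace of $K^{-1}$ on the generalized eigenspace. By
(\ref{pow}), $\sum_\alpha w_\alpha\alpha^\ell=\sum_\alpha w_\alpha$ for all
$\ell\geq0$. Distinct geometric sequences are linearly independent, so $1$ is
the only eigenvalue. Thus $\kappa t$ is unipotent. So is $\kappa^{-1}t$, by
the second identity, and hence so is their quotient $\kappa^2$.

Since $q\neq1$, it follows that $(\eps_1,\nu)=0$ for all weights $\nu$ of $M$.
But $(\eps_1,\nu)>0$ for every nonzero dominant weight $\nu$. Therefore $\Uq$
acts trivially on $M$. In particular $\kappa=1$ and $t$ is unipotent.

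Finally, the braiding $m\otimes e_j\mapsto\sum_ie_i\otimes m\cdot u^i_j$ from
$M\otimes U$ to $U\otimes M$ is $\Uq$-linear, and $U$ is an irreducible
$\Uq$-module. By Schur's lemma, $m\cdot u^i_j=\delta_{ij}t(m)$. The
determinant relation of $SL_q(N)$ now gives $t^N=1$, and the metric relations
of $O_q(N)$ and $Sp_q(N)$ give $t^2=1$. A unipotent operator of finite order
is the identity, so $\A$ acts by $\eps$. \hfill$\Box$

\bn
{\bf 4. Faithful commutator representations of bicovariant FODC}\\
Both parts of the main theorem use the same construction, which works over any
Hopf algebra. Let $M$ be a finite dimensional YD module, $\theta\in M$ a
coinvariant vector and $\varphi:M\to\C$ a colinear functional, that is,
$\varphi(m_{(0)})m_{(1)}=\varphi(m)1$. Let $\Gamma$ be the bicovariant FODC
with $\cR=\{a\in\ker\eps:\theta\cdot a=0\}$. Put
\[
C(a)=\varphi(\theta\cdot a)-\eps(a)\varphi(\theta),\qquad
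\varphi^\perp=\{m\in M:\varphi(m\cdot\A)=0\}.
\]

\mn
{\bf Lemma 4.} {\it The functional $C$ is central and belongs to $\T$. The
space $\varphi^\perp$ is a YD submodule. If
$\theta\cdot\A\cap\varphi^\perp=0$, then (\ref{crit}) holds.}

\mn
{\bf Proof.} Clearly $C\in\T$. Applying $\varphi\otimes\id$ to (\ref{yd}) with
$m=\theta$ gives
$\varphi(\theta\cdot a)1=\varphi(\theta\cdot a_{(2)})S(a_{(1)})a_{(3)}$. Hence
$a_{(1)}C(a_{(2)})=C(a_{(1)})a_{(2)}$, so $C$ is central. For general $m$,
(\ref{yd}) gives
\[
\varphi(m_{(0)}\cdot a)\,m_{(1)}=\varphi(m\cdot a_{(2)})\,a_{(1)}S(a_{(3)}),
\]
so the submodule $\varphi^\perp$ is a subcomodule. If $\eps(a)=0$, then
$C(ab)=\varphi(\theta\cdot a\cdot b)$. In that case $C(a\A)=0$ means
$\theta\cdot a\in\varphi^\perp$. \hfill$\Box$

\medskip
The standard calculi are of this form. Let $\A$ be coquasitriangular, let $V$
be an $n$-dimensional comodule with matrix $v$, and let $\zeta$ be a central
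character. Define matrices $P(a)$ and $Q(a)$ by
\[
P(a)_{jk}=\br(v^j_k\otimes a),\qquad Q(a)_{jk}=\br(a\otimes v^j_k).
\]
Note that $P(ab)=P(b)P(a)$. The YD module
$M=V^+\otimes(V^\ast)^-\otimes\C_\zeta$ is the space of $n\times n$ matrices,
with coaction $x\mapsto vxS(v)$ and action
\[
x\cdot a=P(a_{(1)})\,x\,Q(a_{(2)})\,\zeta(a_{(3)}).
\]
Take for $\theta$ the unit matrix $I$, and let $\varphi(x)=\Tr(Dx)$, which is
colinear by (\ref{D}). The resulting calculus and functional are the
$\Gamma_{v,\zeta}$ and $C_{v,\zeta}$ of [S]. Indeed, the entries of
$I\cdot a-\eps(a)I$ are the values $X_{kj}(a)$ of the functionals spanning the
quantum tangent space there, and $D$ is the matrix called $A$ there. Replacing
$v$ by an equivalent corepresentation changes neither $\Gamma_{v,\zeta}$ nor
$C_{v,\zeta}$.

We need two facts about the space $W=I\cdot\A$. First, for all $x\in M$,
\begin{equation}\label{key}
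x\,(I\cdot a)=\br\big(x_{(1)}\otimes S(a_{(1)})\big)\;x_{(0)}\cdot a_{(2)} .
\end{equation}
To see this, note that
$\br(x_{(1)}\otimes S(b))x_{(0)}=P(S(b_{(2)}))\,x\,P(b_{(1)})$. So the right
side of (\ref{key}) is
\[
P(a_{(3)})P(S(a_{(2)}))\,x\,P(a_{(1)})Q(a_{(4)})\zeta(a_{(5)}),
\]
and the first two factors cancel. By (\ref{key}), {\it every YD submodule of
$M$ is stable under right matrix multiplication by $W$.}

Secondly, suppose that $\br$ is real and $v$ is unitary. Then
\[
\overline{\br(v^j_k\otimes a)}=\br(a^\ast\otimes S(v^k_j))
=\br(a^\dagger\otimes v^k_j),
\]
that is, $P(a)^\ast=Q(a^\dagger)$. Hence the matrices
$E(a)=P(a_{(1)})Q(a_{(2)})$ satisfy
\begin{equation}\label{star}
E(a)^\ast=E(a^\dagger).
\end{equation}
Since $a\mapsto a_{(1)}\zeta(a_{(2)})$ is bijective, $W=E(\A)$. {\it Thus
$W^\ast=W$.}

\mn
{\bf Theorem 5.} {\it Let $\A=\cO(G_q)$, where $G_q$ is $SL_q(N)$, $O_q(N)$ or
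$Sp_q(N)$. Suppose that $q$ is transcendental or that we are in the positive
case.\\
(i) For all $v$ and $\zeta$, the pair $(\rho,C_{v,\zeta})$ is a faithful
algebraic commutator representation of $\Gamma_{v,\zeta}$.\\
(ii) Assume $N\geq3$ if $G_q=O_q(N)$. For every finite dimensional bicovariant
FODC $\Gamma$ over $\A$, there is an element $C\in\T$, central in $\A^\circ$,
such that $(\rho,C)$ is a faithful algebraic commutator representation of
$\Gamma$.}

\mn
{\bf Proof.} By Lemma 1, it suffices to prove (\ref{crit}) in both cases.

Suppose that $q$ is transcendental. The Hopf algebra $\A$ and its $r$-form are
defined over $\mathbb Q(\xi)$, where $\xi=z$ for $SL_q(N)$ and $\xi=q^{1/2}$
otherwise. Since $\xi$ is transcendental, some automorphism $\sigma$ of the
field $\C$ sends it to a positive real number. Applying $\sigma$ to
coefficients gives a $\sigma$-semilinear isomorphism of coquasitriangular Hopf
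algebras from $\A$ onto $\cO(G_{\sigma(q)})$. It transports $v$, $\zeta$,
$\cR$ and $C$, and it preserves centrality and condition (\ref{crit}). So we
may assume that we are in the positive case.

(i): Take $v$ unitary. We first check that $D$ is positive definite, and for
this we may assume that $v$ is irreducible. By (\ref{D}), (c) and Schur's
lemma, $D$ is a scalar multiple of $K(v)$. In a weight basis whose first
vector has a maximal weight $\lambda$, (\ref{tri}) gives
$D_{11}=\kappa_\lambda(S^2(v^1_1))=q^{(\lambda,\lambda)}$. So the scalar is
positive.

Now let $x\in W\cap\varphi^\perp$. Then $x^\ast\in W$ by (\ref{star}), so
$xx^\ast\in\varphi^\perp$ by (\ref{key}). Hence $\Tr(Dxx^\ast)=0$, and
therefore $x=0$. Lemma 4 gives (\ref{crit}).

(ii): The space $M=\A/\cR$ is a finite dimensional YD module under right
multiplication and the adjoint coaction. The class $\theta$ of $1$ is
coinvariant and generates $M$, and its annihilator is $\cR$. By Lemma 4, it
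remains to find a colinear functional $\varphi$ whose kernel contains no
simple YD submodule.

By Proposition 3, $M$ is a direct sum of modules $Y^k$, with pairwise
non-isomorphic simple modules $Y$. Let $(\theta_1,\dots,\theta_k)$ be the
component of $\theta$ in one of them. The $\theta_j\in Y$ are coinvariant.
They are linearly independent, since a linear relation would give a nonzero
morphism $M\to Y$ annihilating the generator $\theta$. By (a), there are
colinear functionals $\varphi_j$ on $Y$ with
$\varphi_j(\theta_l)=\delta_{jl}$. Define $\varphi$ on each $Y^k$ by
$\varphi(y_1,\dots,y_k)=\sum_j\varphi_j(y_j)$.

By Schur's lemma, a simple submodule of $M$ has the form
$\{(c_1y,\dots,c_ky):y\in Y\}$ for some $Y$ and some scalars with
$c_l\neq0$ for at least one $l$. At $y=\theta_l$, the functional $\varphi$
takes the value $c_l$. So this submodule is not contained in $\ker\varphi$.
\hfill$\Box$

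\medskip
To pass to Hilbert space, we only have to make $C$ hermitean.

\mn
{\bf Corollary 6.} {\it In Theorem 5, let $q$ be real and let $\A$ be the CQG
algebra of the compact form of $G_q$, with the Haar scalar product.\\
(i) If $\br$ is real, $v$ is unitary and $\zeta^\ast=\zeta$, then
$(\rho,C_{v,\zeta})$ is a faithful commutator representation of
$\Gamma_{v,\zeta}$.\\
(ii) If the calculus $\Gamma$ in Theorem 5(ii) is a $\ast$-calculus, then $C$
can be chosen so that $(\rho,C)$ is a faithful commutator representation.}

\mn
{\bf Proof.} (i): By (\ref{star}) and the centrality of $\zeta=\zeta^\ast$, we
have $(I\cdot a)^\ast=I\cdot a^\dagger$. Moreover,
\[
\overline{D_{jk}}=\sum_s\br\big(S(v^k_s)\otimes S^{-1}(v^s_j)\big)=D_{kj}.
\]
Hence $\overline{C_{v,\zeta}(a)}=C_{v,\zeta}(a^\dagger)$, that is,
$C_{v,\zeta}^\ast=C_{v,\zeta}$.

(ii): Let $C$ be the functional constructed above. Since $\T^\ast=\T$, we can
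write $C=C'+iC''$ with hermitean central elements $C',C''\in\T$. For
$C'+sC''$, condition (\ref{crit}) says that the map
\[
\ker\eps/\cR\to\A',\qquad a\mapsto(C'+sC'')(a\,\cdot\,),
\]
is injective. Its domain is finite dimensional and it is injective for $s=i$.
So one of its maximal minors is a nonzero polynomial in $s$, and the map is
injective for some real $s$. \hfill$\Box$

\bn
{\bf 5. Remarks on two conventions}

\mn
{\bf Remark 1.} {\it Hermitean characters.} In Corollary 6(i), $\zeta$ has to
be hermitean as an element of $\A^\circ$. The condition
$\zeta(a^\ast)=\overline{\zeta(a)}$ written in [S] is not enough. For example,
on $SL_q(3)$ take $v=1$ and $\zeta(u)=e^{2\pi i/3}I$. Then $\T$ is spanned by
$\zeta-\eps$ and is not $\ast$-invariant. For $O_q(N)$ and $Sp_q(N)$ both
conditions hold automatically.

\mn
{\bf Remark 2.} {\it The $r$-form with $z=-1$.} For $O_q(N)$ and $Sp_q(N)$ one
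may also take $z=-1$. This does not concern Theorem 5(ii). In (i) it leaves
$I\cdot a$ and $\Gamma_{v,\zeta}$ unchanged and replaces $D$ by $DJ$, where
$J=\zeta_-(v)$ and $\zeta_-$ is the character with $\zeta_-(u)=-I$. The
functional $\Tr(DJ\,\cdot\,)$ is again colinear. So the proof goes through,
with $xx^\ast J$ in place of $xx^\ast$, whenever $J\in W$.

This is clear if $J=\pm I$, for instance if $v$ is irreducible. It holds for
all $v$ if $N$ is even, because then $J$ is a function of the weight and $W$
contains all such functions. Indeed, let $a$ be the diagonal matrix entry of a
corepresentation at a minimal weight $\lambda$. The analogue of (\ref{tri})
for minimal weights gives $E(a)=\kappa_\lambda^2(v)$. The functions
$\nu\mapsto q^{2(\lambda,\nu)}$ obtained in this way span a unital algebra
which separates weights.

For odd $N$ and arbitrary $v$, the choice $z=1$ is necessary. With $z=-1$,
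$v=1\oplus\det_q$ and $\zeta=\zeta_-$, the calculus is one-dimensional, but
$C_{v,\zeta}=0$.

\bn
{\bf References}
{\small
\begin{description}
\item[{[A]}] M. Alqady, The Drinfeld center of the generic Temperley--Lieb
category, arXiv:2603.28970.
\item[{[BM]}] T. Brzezi\'nski and S. Majid, A class of bicovariant
differential calculi on Hopf algebras, Lett. Math. Phys. 26 (1992).
\item[{[BS]}] P. Baumann and F. Schmitt, Classification of bicovariant
differential calculi on quantum groups (a representation-theoretic approach),
Commun. Math. Phys. 194 (1998).
\item[{[F]}] J. E. Foster, Semisimplicity of certain representation
categories, arXiv:1509.01633.
\item[{[H]}] J. E. Humphreys, Introduction to Lie Algebras and Representation
Theory, Springer, 1972.
\item[{[HS]}] I. Heckenberger and K. Schm\"udgen, Classification of
bicovariant differential calculi on the quantum groups $SL_q(n+1)$ and
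$Sp_q(2n)$, J. Reine Angew. Math. 502 (1998); arXiv:q-alg/9707032.
\item[{[J]}] A. Joseph, Quantum Groups and Their Primitive Ideals, Springer,
1995.
\item[{[JL]}] A. Joseph and G. Letzter, Separation of variables for quantized
enveloping algebras, Amer. J. Math. 116 (1994).
\item[{[Ju]}] B. Jur\v co, Differential calculus on quantized simple Lie
groups, Lett. Math. Phys. 22 (1991).
\item[{[KS]}] A. Klimyk and K. Schm\"udgen, Quantum Groups and Their
Representations, Springer, 1997.
\item[{[L]}] H. Lee, Laplacians on $q$-deformations of compact semisimple Lie
groups, arXiv:2410.00720.
\item[{[M1]}] S. Majid, Classification of bicovariant differential calculi,
J. Geom. Phys. 25 (1998); arXiv:q-alg/9608016.
\item[{[M2]}] S. Majid, Foundations of Quantum Group Theory, Cambridge
University Press, 1995.
\item[{[S]}] K. Schm\"udgen, Commutator representations of covariant
differential calculi on quantum groups, arXiv:math/0105251.
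\item[{[T]}] M. Takeuchi, Finite dimensional representations of the quantum
Lorentz group, Commun. Math. Phys. 144 (1992).
\item[{[TC]}] M. Thibault de Chanvalon, Classification of bicovariant
differential calculi over free orthogonal Hopf algebras, arXiv:1408.6215.
\item[{[TW]}] V. Turaev and H. Wenzl, Quantum invariants of 3-manifolds
associated with classical simple Lie algebras, Internat. J. Math. 4 (1993).
\item[{[VY]}] C. Voigt and R. Yuncken, Complex semisimple quantum groups and
representation theory, arXiv:1705.05661.
\item[{[W]}] S. L. Woronowicz, Differential calculus on compact matrix
pseudogroups (quantum groups), Commun. Math. Phys. 122 (1989).
\end{description}}

\end{document}
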